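\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,amsmath,amsthm,mathpazo}
\usepackage[left=2.6cm, right=2.6cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}

\def\IN{\mathbb N}\def\IC{\mathbb C}\def\IZ{\mathbb Z}
\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\asdim{\operatorname{asdim}}
\def\dimnuc{\operatorname{dim}_{\textup{nuc}}}

\title[Nuclear dimension of uniform Roe algebras: a short proof]
{A short proof of the nuclear dimension bound for uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

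\begin{document}

\begin{abstract}
Guo, Li, Zhang and Zhu recently showed that the uniform Roe algebra of a bounded geometry metric space with Yu's Property~A has nuclear dimension at most one. We give a short proof of their theorem directly from the definitions. It combines a greedy matching in the space with a finite weighted Eilenberg swindle, and it produces both order zero maps by explicit formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

Nuclear dimension, due to Winter and Zacharias \cite{WZ10}, extends covering dimension from spaces to $C^*$-algebras. Roughly speaking, an algebra has nuclear dimension at most $n$ if its identity map approximately factors through finite-dimensional algebras, with a return map which is a sum of $n+1$ maps preserving orthogonality. Noncommutativity often makes this number smaller than the underlying geometry suggests. For example, a simple $C^*$-algebra of finite nuclear dimension has nuclear dimension at most one \cite{CETWW21, CE20}.

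For the uniform Roe algebra $C^*_u(X)$ of a metric space of bounded geometry, the value suggested by geometry is the asymptotic dimension of $X$. This is an upper bound by \cite[Theorem~8.5]{WZ10}, and \cite[Question~9.5]{WZ10} asks whether it is always attained. Li and Willett proved that the two dimensions vanish together \cite{LW18}. The question was settled negatively by Guo, Li, Zhang and Zhu, through the following theorem.

\begin{Thm}[{\cite[Theorem~1.1]{GLZZ26}}]\label{thm: main}
The inequality $\dimnuc C^*_u(X)\le1$ holds for every countable discrete metric space $X$ which has bounded geometry and Property~A.
\end{Thm}

As they observed, this determines the nuclear dimension in all cases.

\begin{Cor}[{\cite[Corollary~1.2]{GLZZ26}}]\label{cor: values}
For a countable discrete metric space $X$ of bounded geometry, $\dimnuc C^*_u(X)$ equals $0$ if $\asdim X=0$, equals $\infty$ if Property~A fails, and equals $1$ otherwise.
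\end{Cor}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm: main}. It is self-contained, and in particular it uses no result of \cite{GLZZ26}.

The argument runs as follows. Given finitely many operators $T$, we write $1=h+g+f$ with slowly varying functions on $X$. The support of $h$ splits into uniformly bounded pieces, so $hT$ is almost block diagonal, and it gives the first summand of the approximation. Property~A yields $fT\approx W^*aW$, where $W$ is a partial isometry and $a$ is a direct sum of weighted compressions of $T$ to balls. The map $a\mapsto W^*aW$ need not have order zero. However, we arrange that each of these balls has $m$ private copies away from the support of $f$, on which $T$ has the same matrix. Placing $a$ on the copies with weights decreasing slowly to $0$ gives an operator $\alpha(a)\approx gT$. A shift along the copies then shows that
\[
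  fT+gT\approx W^*aW+\alpha(a)\approx\beta(a)
\]
for an explicit order zero map $\beta$. This is the second summand.

The strategy of matching points with many partners of the same local type, and of placing a staircase of weights on the partners, is taken from \cite{GLZZ26}. What changes is the way both steps are carried out.
\begin{enumerate}[(1)]
\item The matching in \cite{GLZZ26} is built from the metric sparsification property, an extremal packing argument, Hall's theorem, a case of Haxell's theorem on independent transversals, a rerouting of boundaries and a diagonal argument. Here one greedy construction suffices. The boundary of a F\o lner set is matched into that same set, and each new type is treated only away from the partners already chosen, so that separation is automatic.
\item The second summand in \cite{GLZZ26} is obtained from a path of unitary matrices, a matrix-valued functional calculus with its commutator estimates, and a spectral cut-off followed by a polar decomposition. All of this is replaced by the telescoping identity \eqref{eq: telescope}.
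\end{enumerate}

Several other ingredients are borrowed. Finding F\o lner sets from Property~A and removing them one at a time is the argument of Brodzki, Niblo, \v{S}pakula, Willett and Wright \cite[Proposition~3.2 and Theorem~3.8]{BNSWW13}; see also \cite{Ele21}. Working at successively larger scales is the usual proof of the finite union theorem for asymptotic dimension \cite{BD01}, and splitting a space into widening annuli is folklore. The operator $W$ comes from the standard proof that Property~A implies nuclearity \cite[Section~5.5]{BO08}. The shift is a truncation of the Eilenberg swindle that appears in proofs of Voiculescu's theorem \cite{Arv77}, and trading an infinite repeat for a long, slowly varying one goes back at least to \cite{Voi91}. Saving a summand by absorbing one term into another is familiar from the work of Brake and Winter \cite{BW19}.

Section~\ref{sec: matching} contains the matching. In Section~\ref{sec: swindle} we prove the swindle and construct the two summands. Theorem~\ref{thm: main} and Corollary~\ref{cor: values} follow in Section~\ref{sec: proof}.

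\subsection*{AI Declaration}

This paper, including its proofs, was produced by an AI system working from \cite{GLZZ26}.

\section{Greedy matching}\label{sec: matching}

By a \emph{space} we mean a nonempty countable metric space $(X,d)$ of bounded geometry. Thus $N(R)=\sup_x\#B_R(x)$ is finite for every $R$, where $B_R(x)$ is the closed ball. We assume that $d$ takes integer values. This costs nothing, because passing to the metric $\lceil d\rceil$ affects neither bounded geometry, nor Property~A, nor the uniform Roe algebra. We write $B_R(F)$ for the closed $R$-neighborhood of $F\subseteq X$, and $[m]=\{1,\dots,m\}$ for $m\in\IN=\{1,2,\dots\}$.

A subset of $X$ is \emph{$r$-separated} if its distinct points are more than $r$ apart. An \emph{$R$-chain} is a finite sequence in which consecutive points are at most $R$ apart. Two points of $Y\subseteq X$ lie in the same \emph{$R$-component} of $Y$ if an $R$-chain in $Y$ joins them. A \emph{finite coloring} of $X$ is a partition of $X$ into finitely many color classes.

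All the geometry we need is contained in the next statement, a variant of \cite[Proposition~2.1]{GLZZ26}.

\begin{Pro}\label{pro: matching}
Fix a finite coloring of a space $X$ with Property~A, and let $m\in\IN$ and $r,R>0$. Then there are an $r$-separated set $P\subseteq X$ with uniformly bounded $R$-components and an injection
\[
  \mu\colon\bigl(X\setminus B_r(P)\bigr)\times[m]\to P
\]
such that $\mu(z,j)$ always has the color of $z$, and $\sup_{z,j}d(z,\mu(z,j))<\infty$.
\end{Pro}

So every point is either close to $P$ or owns $m$ points of $P$ of its own color. We use Yu's Property~A \cite{Yu00} in the usual form due to Higson and Roe \cite{HR00}.

\begin{Def}\label{def: A}
\emph{Property~A} for a space $X$ means the following. Given $R,\varepsilon>0$, one can find $S>0$ and probability vectors $\xi_x\in\ell^1(X)$, $x\in X$, such that $\xi_x$ is supported in $B_S(x)$ and $\|\xi_x-\xi_y\|_1<\varepsilon$ for $d(x,y)\le R$.
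\end{Def}

We first treat a single color.

\begin{Lem}\label{lem: one color}
Suppose that $X$ has Property~A, and let $m\in\IN$ and $\rho>0$. There is $D>0$ with the following property. If all $\rho$-components of $Y\subseteq X$ are finite, then there are a set $Q\subseteq Y$ whose $\rho$-components have diameter at most $D$ and an injection $\nu\colon(Y\setminus Q)\times[m]\to Q$ with $d(y,\nu(y,j))\le D$ for all $y$ and $j$.
\end{Lem}

\begin{proof}
Take $S$ and $(\xi_x)$ from Definition~\ref{def: A} for $\rho$ and $\varepsilon=1/(mN(\rho))$, and put $D=2S+\rho$. The $\rho$-components of $Y$ can be treated separately, so we may assume that $Y$ is finite. We argue by induction on $\#Y$, the empty set being trivial.

Let $Y\ne\emptyset$. For $F\subseteq Y$ write $\partial F=(Y\cap B_\rho(F))\setminus F$. For $z\in X$ and $t>0$, consider
\[
  F_{z,t}=\{x\in Y\mid\xi_x(z)>t\}\subseteq B_S(z).
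\]
If $y\in\partial F_{z,t}$, then $\xi_y(z)\le t<\xi_x(z)$ for some $x\in Y$ with $d(x,y)\le\rho$. Therefore
\[
  m\sum_{z\in X}\int_0^\infty\#\partial F_{z,t}\,dt
  \le m\sum_{\substack{x,y\in Y\\ d(x,y)\le\rho}}\|\xi_x-\xi_y\|_1
  <\#Y=\sum_{z\in X}\int_0^\infty\#F_{z,t}\,dt .
\]
Hence some $F=F_{z,t}$ satisfies $m\cdot\#\partial F<\#F$. Choose any injection $\partial F\times[m]\to F$. It moves points by at most $D$, since $F$ has diameter at most $2S$.

As $F\neq\emptyset$, the induction hypothesis applies to $Y'=Y\setminus B_\rho(F)$ and gives a set $Q'\subseteq Y'$ and an injection $(Y'\setminus Q')\times[m]\to Q'$. Put $Q=F\sqcup Q'$. Every $\rho$-component of $Q$ lies in $F$ or is a $\rho$-component of $Q'$. Moreover $Y\setminus Q=\partial F\sqcup(Y'\setminus Q')$, so the two injections together define $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro: matching}]
\emph{Step 1: Refining the coloring.} We may assume that the color classes $X_1,\dots,X_\kappa$ are $r$-separated and that their $\rho$-components are finite for every $\rho$. For the first property, refine by a greedy coloring of $X$ with $N(r)$ colors in which distinct points within distance $r$ get different colors. For the second, fix $x_0\in X$ and refine by the parity of $\lfloor\sqrt{d(x,x_0)}\rfloor$. Each class then misses every other annulus $\{x\mid n^2\le d(x,x_0)<(n+1)^2\}$. A $\rho$-chain cannot jump over such an annulus once $2n+1>\rho$, so each $\rho$-component of a class is bounded, hence finite.

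\emph{Step 2: Adding one color at a time.} We construct $r$-separated sets $\emptyset=P_0\subseteq P_1\subseteq\dots\subseteq P_\kappa$, each with uniformly bounded $R$-components. Suppose that the $R$-components of $P_{i-1}$ have diameter at most $b\ge0$. Apply Lemma~\ref{lem: one color} with
\[
  \rho=b+2R\qquad\text{and}\qquad Y_i=X_i\setminus B_r(P_{i-1}).
\]
We obtain a constant $D_i$, a set $Q_i\subseteq Y_i$ and an injection $\nu_i\colon(Y_i\setminus Q_i)\times[m]\to Q_i$. The set $P_i=P_{i-1}\sqcup Q_i$ is $r$-separated by the choice of $Y_i$.

Consider an $R$-chain in $P_i$. Any stretch of it inside $P_{i-1}$ has diameter at most $b$. So its successive visits to $Q_i$ are at most $b+2R=\rho$ apart, and they all lie in one $\rho$-component of $Q_i$. The ends of the chain are therefore at most $D_i+2(b+R)$ apart. This bounds the $R$-components of $P_i$ and completes the induction.

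\emph{Conclusion.} Put $P=P_\kappa$. A point $z\in X_i\setminus B_r(P)$ lies in $Y_i\setminus Q_i$, and we set $\mu(z,j)=\nu_i(z,j)\in Q_i\subseteq X_i$. The map $\mu$ preserves colors and is injective on each color, so it is injective. It moves points by at most $\max_iD_i$.
\end{proof}

\section{Weighted swindle}\label{sec: swindle}

For $T\in\cB(\ell^2(X))$, put $T_{xy}=\langle T\delta_y,\delta_x\rangle$. We say that $T$ has \emph{propagation at most $s$} if $T_{xy}=0$ for $d(x,y)>s$. The operators of finite propagation form a $*$-algebra, whose closure is the \emph{uniform Roe algebra} $C^*_u(X)$. Bounded functions on $X$, such as the indicator function $\chi_E$ of a subset $E$, act on $\ell^2(X)$ by multiplication.

We abbreviate ``completely positive and contractive'' to \emph{c.p.c.} Such a map $\beta$ has \emph{order zero} if $\beta(a)\beta(a')=0$ for all positive $a,a'$ with $aa'=0$. A \emph{block algebra} is a $C^*$-algebra of the form $\prod_{k\in I}M_{n_k}(\IC)$ with $\sup_kn_k<\infty$. This section is devoted to the following approximation.

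\begin{Pro}\label{pro: approximation}
Suppose that $X$ has Property~A, and let $s,m\in\IN$. Let $\cF$ be a finite set of self-adjoint contractions of propagation at most $s$, each having only finitely many distinct matrix entries. Then there are block algebras $A_0,A_1$, c.p.c.\ maps $\psi_i\colon C^*_u(X)\to A_i$ and c.p.c.\ order zero maps $\beta_i\colon A_i\to C^*_u(X)$ such that
\[
  \|\beta_0\psi_0(T)+\beta_1\psi_1(T)-T\|\le\frac{22N(s)}m\qquad\text{for all }T\in\cF.
\]
\end{Pro}

The proof rests on two lemmas. The first one expresses a compression, approximately, as a difference of two order zero maps.

\begin{Lem}\label{lem: swindle}
Let $W\colon\cK\to\cH$ be a partial isometry between Hilbert spaces, and let $J_1,\dots,J_m\colon\cH\to\cK$ be isometries with mutually orthogonal ranges such that $WJ_j=0$ for all $j\in[m]$. Put
\[
  p=WW^*,\qquad q=1-p,\qquad J_0=W^*,\qquad U_j=J_{j-1}p+J_jq\quad(j\in[m]).
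\]
With the weights $t_j=1-j/m$, define $\alpha,\beta\colon\cB(\cH)\to\cB(\cK)$ by
\[
  \alpha(a)=\sum_{j=1}^mt_j\,J_jaJ_j^*,\qquad
  \beta(a)=\sum_{j=1}^mt_{j-1}\,U_jaU_j^* .
\]
Then $\alpha$ and $\beta$ are c.p.c.\ order zero maps. If $a\in\cB(\cH)$ is a self-adjoint contraction and $b\in\cB(\cK)$ satisfies $W^*Wb=b$, then
\[
  \|\beta(a)-\alpha(a)-b\|\le\frac1m+3\|aW-Wb\|.
\]
\end{Lem}

\begin{proof}
We have $J_0^*J_0=p$, and $J_i^*J_j=0$ for distinct $i,j\in\{0,\dots,m\}$. Hence $pJ_i^*J_jq=0$ for all $i,j$, and $U_i^*U_j=\delta_{ij}(p+q)$. So the $U_j$ are also isometries with mutually orthogonal ranges. Thus $\alpha$ and $\beta$ are orthogonal sums of $*$-homomorphisms with weights in $[0,1]$, and such maps are c.p.c.\ of order zero.

The contraction $a'=pap+qaq$ satisfies $U_ja'U_j^*=J_{j-1}papJ_{j-1}^*+J_jqaqJ_j^*$. In $\beta(a')-\alpha(a')$, the terms containing $pap$ telescope. Since $t_0=1$, $t_m=0$ and $t_{j-1}-t_j=1/m$, we get
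\begin{equation}\label{eq: telescope}
  \beta(a')-\alpha(a')=W^*aW+\frac1m\sum_{j=1}^mJ_j\,qaq\,J_j^* .
\end{equation}
The last term has norm at most $1/m$, by orthogonality of the ranges.

Put $\Delta=aW-Wb$. Then $W^*aW-b=W^*\Delta$, and $qap=q\Delta W^*$ because $qW=0$. As $a$ is self-adjoint, $\|a-a'\|=\|qap\|\le\|\Delta\|$. So replacing $\beta(a')$, $\alpha(a')$ and $W^*aW$ in \eqref{eq: telescope} by $\beta(a)$, $\alpha(a)$ and $b$ costs at most $\|\Delta\|$ each.
\end{proof}

The second lemma is the Schur test, which reduces our norm estimates to estimates of matrix entries.

\begin{Lem}\label{lem: Schur}
Let $\cK$ be a Hilbert space. Suppose that the vectors $G_{xy}\in\cK$, $x,y\in X$, have norm at most $\eta$ and vanish for $d(x,y)>s$. Then $G\delta_y=\sum_x\delta_x\otimes G_{xy}$ defines an operator $G\colon\ell^2(X)\to\ell^2(X)\otimes\cK$ of norm at most $N(s)\eta$.
\end{Lem}

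\begin{proof}
For finitely supported $v\in\ell^2(X)$, the Cauchy--Schwarz inequality gives
\[
  \|Gv\|^2=\sum_x\Bigl\|\sum_{y\in B_s(x)}v(y)G_{xy}\Bigr\|^2
  \le N(s)\eta^2\sum_x\sum_{y\in B_s(x)}|v(y)|^2\le N(s)^2\eta^2\|v\|^2.\qedhere
\]
\end{proof}

\subsection{The two summands}\label{sec: construction}

Fix $X$, $s$, $m$ and $\cF$ as in Proposition~\ref{pro: approximation}, and write $t_+=\max\{t,0\}$. We make three choices.
\begin{enumerate}[(1)]
\item \emph{Scales.} Take $S\ge s$ and $(\xi_x)$ from Definition~\ref{def: A} for $R=s$ and $\varepsilon=1/m^2$. The unit vector $\zeta_x=\xi_x^{1/2}\in\ell^2(X)$ is supported in $B_S(x)$, and
\[
  \|\zeta_x-\zeta_y\|\le\|\xi_x-\xi_y\|_1^{1/2}\le1/m\qquad\text{if }d(x,y)\le s.
\]
Put $L=mS$, so that $s/L\le S/L=1/m$. The function $\theta_z(x)=(1-d(x,z)/L)_+$ is $1/L$-Lipschitz and supported in $B_L(z)$.

\item \emph{Colors.} Give $z$ and $z'$ the same color if there is a bijection $\sigma\colon B_L(z)\to B_L(z')$ with
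\begin{equation}\label{eq: type}
  \theta_{z'}(\sigma x)=\theta_z(x)\quad\text{and}\quad T_{\sigma x,\sigma y}=T_{xy}
  \qquad\text{for all }x,y\in B_L(z),\ T\in\cF.
\end{equation}
This is an equivalence relation. It has finitely many classes, because the balls have at most $N(L)$ points and the numbers $\theta_z(x)$ and $T_{xy}$ range over a finite set.

\item \emph{Partners.} Take $P$ and $\mu$ from Proposition~\ref{pro: matching} for this coloring, $m$, $r=2L$ and $R=9L$. The existence of $\mu$ forces $P\neq\emptyset$. Put $Z=X\setminus B_{2L}(P)$. For $z\in Z$ and $j\in[m]$, fix a bijection $\sigma_{z,j}\colon B_L(z)\to B_L(\mu(z,j))$ as in \eqref{eq: type}. The balls $B_L(\mu(z,j))$ are pairwise disjoint, since $\mu$ is injective and $P$ is $2L$-separated.
\end{enumerate}

With $t_j=1-j/m$ as before, define functions on $X$ by
\[
  f(x)=\min\Bigl\{1,\Bigl(\frac{d(x,P)}L-3\Bigr)_+\Bigr\},\qquad
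  g=\sum_{z\in Z}\sum_{j=1}^mt_jf(z)\,\theta_{\mu(z,j)}^2,\qquad
  h=1-f-g .
\]
The function $f$ is $1/L$-Lipschitz. It is nonzero exactly on $Y=X\setminus B_{3L}(P)$, and it equals $1$ outside $B_{4L}(P)$. The summands of $g$ are $2/L$-Lipschitz functions with values in $[0,1]$, and their supports are disjoint from each other and from $Y$. So $f+g$ is the pointwise supremum of $f$ and these summands. It follows that $h$ takes values in $[0,1]$, is $2/L$-Lipschitz, and vanishes outside $B_{4L}(P)$.

\emph{The first summand.} Let $\mathcal C$ be the set of $s$-components of $B_{4L}(P)$. Moving each point of an $s$-chain in $B_{4L}(P)$ to a nearest point of $P$ produces a $9L$-chain in $P$. Hence the members of $\mathcal C$ are uniformly bounded, and
\[
  A_0=\prod_{C\in\mathcal C}\cB(\ell^2(C))
\]
is a block algebra contained in $C^*_u(X)$. Let $\beta_0$ be the inclusion, and define a c.p.c.\ map into $A_0$ by
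\[
  \psi_0(T)=\sum_{C\in\mathcal C}\chi_C\,h^{1/2}Th^{1/2}\chi_C .
\]

\emph{The second summand.} Put
\[
  \cH=\bigoplus_{z\in Z}\ell^2(B_L(z)),\qquad
  A_1=\prod_{z\in Z}\cB\bigl(\ell^2(B_L(z))\bigr)\subseteq\cB(\cH),\qquad
  \psi_1(T)=\bigl(f(z)\,\theta_zT\theta_z\bigr)_{z\in Z}.
\]
Then $A_1$ is a block algebra (the zero algebra if $Z=\emptyset$), and $\psi_1\colon C^*_u(X)\to A_1$ is c.p.c. We regard $\cH$ as the closed span in $\ell^2(X)\otimes\ell^2(X)$ of the vectors $\delta_x\otimes\delta_z$ with $z\in Z$ and $x\in B_L(z)$. Define $W\colon\ell^2(X)\to\cH$ and $J_1,\dots,J_m\colon\cH\to\ell^2(X)$ by
\[
  W\delta_y=\chi_Y(y)\,\delta_y\otimes\zeta_y,\qquad
  J_j(\delta_x\otimes\delta_z)=\delta_{\sigma_{z,j}(x)} .
\]
The range of $W$ lies in $\cH$, because for $y\in Y$ the vector $\zeta_y$ is supported in $B_L(y)\subseteq Z$. We have $W^*W=\chi_Y$, so $W$ is a partial isometry. Since the balls $B_L(\mu(z,j))$ are disjoint from each other and from $Y$, the $J_j$ are isometries with mutually orthogonal ranges and $WJ_j=0$. Let $\alpha$ and $\beta$ be the maps of Lemma~\ref{lem: swindle}, and let $\beta_1$ be the restriction of $\beta$ to $A_1$.

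To see that $\beta_1$ takes values in $C^*_u(X)$, think of $\delta_x\otimes\delta_z$ as located at $x$. Then $W$, $p$ and $q$ have propagation zero, the elements of $A_1$ have propagation at most $2L$, and each $J_j$ has propagation at most $2L+\sup_{z}d(z,\mu(z,j))$. So $\beta_1(a)$ has finite propagation for every $a\in A_1$.

\subsection{Three estimates and the proof of Proposition~\ref{pro: approximation}}

\begin{Lem}\label{lem: estimates}
Let $T\in\cF$ and $a=\psi_1(T)$. Then
\begin{enumerate}[(1)]
\item $\|\beta_0\psi_0(T)-hT\|\le2N(s)/m$;
\item $\|\alpha(a)-gT\|\le N(s)/m$;
\item $\|aW-WfT\|\le6N(s)/m$.
\end{enumerate}
\end{Lem}

\begin{proof}
In each case, the $(x,y)$-entry of the difference will be $T_{xy}$ times a scalar or a vector. As $|T_{xy}|\le1$, Lemma~\ref{lem: Schur} shows that it is enough to bound this factor for $d(x,y)\le s$ by $2/m$, $1/m$ and $6/m$, respectively.

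(1) Since $h$ vanishes outside $B_{4L}(P)$ and $T$ has propagation at most $s$, we have $\beta_0\psi_0(T)=h^{1/2}Th^{1/2}$. The factor is $\sqrt{h(x)h(y)}-h(x)$. The geometric mean lies between $h(x)$ and $h(y)$, so the factor has modulus at most $|h(x)-h(y)|\le2s/L\le2/m$.

(2) By \eqref{eq: type}, conjugation by $J_j$ carries the block $\theta_zT\theta_z$ at $z$ to $\theta_{\mu(z,j)}T\theta_{\mu(z,j)}$. Hence
\[
  \alpha(a)=\sum_{z,j}t_jf(z)\,\theta_{\mu(z,j)}T\theta_{\mu(z,j)},
\]
and the factor is
\[
  \sum_{z,j}t_jf(z)\,\theta_{\mu(z,j)}(x)\bigl(\theta_{\mu(z,j)}(y)-\theta_{\mu(z,j)}(x)\bigr).
\]
At most one pair $(z,j)$ has $\theta_{\mu(z,j)}(x)\neq0$, so the modulus is at most $s/L\le1/m$.

(3) Here the entries are vectors in the second tensor factor $\ell^2(X)$. Using $\chi_Yf=f$, we compute
\[
  WfT\delta_y=\sum_xT_{xy}\,\delta_x\otimes f(x)\zeta_x,\qquad
  aW\delta_y=\sum_xT_{xy}\,\delta_x\otimes k_{xy}\zeta_y,
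\]
where $k_{xy}$ is multiplication by the function $k_{xy}(z)=\chi_Y(y)f(z)\theta_z(x)\theta_z(y)$. Let $d(x,y)\le s$ and $\zeta_y(z)\neq0$, so that $d(y,z)\le S$ and $d(x,z)\le2S$. If $y\notin Y$, then $k_{xy}(z)=0=f(y)$. If $y\in Y$, then
\[
  |k_{xy}(z)-f(y)|\le|f(z)-f(y)|+(1-\theta_z(x))+(1-\theta_z(y))\le\frac{S+2S+S}L=\frac4m .
\]
In both cases, the factor satisfies
\[
  \|k_{xy}\zeta_y-f(x)\zeta_x\|\le\frac4m+|f(y)-f(x)|+\|\zeta_y-\zeta_x\|\le\frac6m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro: approximation}]
We use the algebras and maps of Section~\ref{sec: construction}. For $T\in\cF$, the operator $a=\psi_1(T)$ is a self-adjoint contraction, and $b=fT$ satisfies $W^*Wb=\chi_YfT=b$. Lemma~\ref{lem: swindle} and Lemma~\ref{lem: estimates}~(3) give
\[
  \|\beta_1\psi_1(T)-\alpha(a)-fT\|\le\frac{1+18N(s)}m .
\]
Since $T=hT+gT+fT$, adding the estimates (1) and (2) of Lemma~\ref{lem: estimates} yields
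\[
  \|\beta_0\psi_0(T)+\beta_1\psi_1(T)-T\|\le\frac{1+21N(s)}m\le\frac{22N(s)}m .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec: proof}

By \cite[Definition~2.1]{WZ10}, the inequality $\dimnuc A\le1$ means that, on each finite subset of $A$, the identity map can be approximated arbitrarily well in norm by maps $\beta_0\psi_0+\beta_1\psi_1$. Here $\psi_i\colon A\to E_i$ is c.p.c., $\beta_i\colon E_i\to A$ is c.p.c.\ of order zero, and $E_i$ is a finite-dimensional $C^*$-algebra. Two routine steps lead from Proposition~\ref{pro: approximation} to this statement. The second is the observation behind \cite[Lemma~8.4]{WZ10}.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The maps $\beta_0\psi_0+\beta_1\psi_1$ are linear of norm at most $2$, so it suffices to consider finite subsets of a set with dense linear span in $C^*_u(X)$. The self-adjoint contractions of finite propagation with finitely many distinct entries form such a set. Indeed, by Lemma~\ref{lem: Schur}, rounding the entries of an operator of propagation at most $s$ to nearest points of $\frac1n(\IZ+i\IZ)$ changes it by at most $N(s)/n$ in norm. We then take the real and imaginary parts of the rounded operator and rescale them.

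So let $\cF$ and $s$ be as in Proposition~\ref{pro: approximation}, let $m\in\IN$, and take the resulting $A_i$, $\psi_i$ and $\beta_i$. Fix $i\in\{0,1\}$ and write $A_i=\prod_{k\in I}M_{n_k}(\IC)$. The sizes $n_k$ are bounded and unit balls of matrix algebras are compact. We can therefore partition $I$ into finitely many classes such that, within each class, $n_k$ is constant and the coordinates of $\psi_i(T)$ are at most $1/m$ apart for every $T\in\cF$. Choose a representative of each class, and let $\pi_i\colon A_i\to A_i$ replace each coordinate by the coordinate at its representative. Then $\pi_i$ is a $*$-homomorphism with finite-dimensional range $E_i$, and $\|\pi_i\psi_i(T)-\psi_i(T)\|\le1/m$ for $T\in\cF$.

The c.p.c.\ maps $\pi_i\psi_i\colon C^*_u(X)\to E_i$ and the c.p.c.\ order zero maps $\beta_i|_{E_i}$ satisfy
\[
  \|\beta_0\pi_0\psi_0(T)+\beta_1\pi_1\psi_1(T)-T\|\le\frac{22N(s)+2}m\qquad\text{for all }T\in\cF.
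\]
Since $m$ is arbitrary and $s$ depends only on $\cF$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: values}]
We argue as in \cite{GLZZ26}, using two published results on spaces of bounded geometry. First, $C^*_u(X)$ is nuclear exactly when $X$ has Property~A \cite{STY02}, \cite[Theorem~5.5.7]{BO08}. Algebras of finite nuclear dimension are nuclear \cite[Remarks~2.2]{WZ10}, so the dimension is infinite if Property~A fails. Second, $\dimnuc C^*_u(X)=0$ exactly when $\asdim X=0$ \cite[Corollary~1.5]{LW18}. In the remaining case the dimension is therefore nonzero, and it equals $1$ by Theorem~\ref{thm: main}.
\end{proof}

\begin{Rem}
The two return maps constructed in \cite{GLZZ26} are even $*$-homomorphisms. The proof above gives this as well, after moving the weights to the outgoing map. Namely, replace $A_1$ by the block algebra $A_1^{\oplus m}$, replace $\psi_1$ by $T\mapsto(t_{j-1}\psi_1(T))_{j\in[m]}$, and replace $\beta_1$ by the $*$-homomorphism $(a_j)_{j\in[m]}\mapsto\sum_jU_ja_jU_j^*$. The composition $\beta_1\psi_1$ is unchanged.
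\end{Rem}

\begin{thebibliography}{CETWW21}

\bibitem[Arv77]{Arv77}
W.~Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem[BD01]{BD01}
G.~Bell and A.~Dranishnikov, \emph{On asymptotic dimension of groups}, Algebr. Geom. Topol. \textbf{1} (2001), 57--71.

\bibitem[BW19]{BW19}
L.~Brake and W.~Winter, \emph{The Toeplitz algebra has nuclear dimension one}, Bull. Lond. Math. Soc. \textbf{51} (2019), 554--562.

\bibitem[BN\v{S}WW13]{BNSWW13}
J.~Brodzki, G.~A. Niblo, J.~\v{S}pakula, R.~Willett and N.~Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. \textbf{7} (2013), 583--603; arXiv:1203.6169.

\bibitem[BO08]{BO08}
N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, American Mathematical Society, 2008.

\bibitem[CE20]{CE20}
J.~Castillejos and S.~Evington, \emph{Nuclear dimension of simple stably projectionless $C^*$-algebras}, Anal. PDE \textbf{13} (2020), 2205--2240.

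\bibitem[CETWW21]{CETWW21}
J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White and W.~Winter, \emph{Nuclear dimension of simple $C^*$-algebras}, Invent. Math. \textbf{224} (2021), 245--290.

\bibitem[Ele21]{Ele21}
G.~Elek, \emph{Uniform local amenability implies Property~A}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2573--2577.

\bibitem[GLZZ26]{GLZZ26}
L.~Guo, K.~Li, J.~Zhang and J.~Zhu, \emph{Nuclear dimension of uniform Roe algebras}, preprint (2026), arXiv:2611.18311.

\bibitem[HR00]{HR00}
N.~Higson and J.~Roe, \emph{Amenable group actions and the Novikov conjecture}, J. Reine Angew. Math. \textbf{519} (2000), 143--153.

\bibitem[LW18]{LW18}
K.~Li and R.~Willett, \emph{Low-dimensional properties of uniform Roe algebras}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 98--124.

\bibitem[STY02]{STY02}
G.~Skandalis, J.-L. Tu and G.~Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

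\bibitem[Voi91]{Voi91}
D.~Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and homotopy}, Duke Math. J. \textbf{62} (1991), 267--271.

\bibitem[WZ10]{WZ10}
W.~Winter and J.~Zacharias, \emph{The nuclear dimension of $C^*$-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\bibitem[Yu00]{Yu00}
G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
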